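\documentclass[11pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Nonlinear damped wave equation with slowly decaying data]{A short proof of global well-posedness for the nonlinear damped wave equation with slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the small data global well-posedness theorem of Ikeda, Inui and Wakasugi for the nonlinear damped wave equation with slowly decaying data, in all dimensions and for the whole range of parameters. After a parabolic rescaling, the proof reduces to one multiplier estimate, a time-independent nonlinear estimate and one integral in time. Several of the original hypotheses turn out to be unnecessary. We also supply an argument for a two-dimensional endpoint at which the required Sobolev embedding fails.
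\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the nonlinear damped wave equation
\begin{equation}\label{nldw}
\begin{cases}
\partial_t^2u-\Delta u+\partial_tu=\N(u),&(t,x)\in[0,\infty)\times\R^n,\\
u(0,x)=\varepsilon u_0(x),\quad \partial_tu(0,x)=\varepsilon u_1(x),&x\in\R^n.
\end{cases}
\end{equation}
Here $n\ge1$, the solution and the data are real-valued, $\N$ behaves like a $p$-th power, and $\varepsilon>0$ measures the size of the data.

Ikeda, Inui and Wakasugi \cite[Theorem 1.2]{IIW} proved that \eqref{nldw} is globally well-posed, in every dimension, for small data in weighted Sobolev spaces which need not be contained in $L^1$. Our aim is a short proof of this theorem in its full generality.

The decay theory for \eqref{nldw} goes back to Matsumura \cite{Ma}, who showed that linear solutions decay at the same rates as solutions of the heat equation. For $\N(u)=|u|^p$ and compactly supported data, Todorova and Yordanov \cite{TY} and Zhang \cite{Zh} identified $1+\frac2n$ as the critical exponent. Hayashi, Kaikina and Naumkin \cite{HKN} obtained global solutions for $p>1+\frac2n$ in weighted Sobolev spaces embedded in $L^1$. Data outside $L^1$ were treated by Nakao and Ono \cite{NO}, by Ikehata and Ohta \cite{IO}, who found the exponent $1+\frac{2r}{n}$ for $L^r$-data when $n\le6$, and by Narazaki and Nishihara \cite{NN} when $n\le3$. The paper \cite{IIW} reached all dimensions by refining the method of \cite{HKN}.

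Several other approaches have appeared since. Ikeda, Inui, Okamoto and Wakasugi \cite{IIOW} used sharp $L^p$-$L^q$ estimates to treat unweighted $L^r$-data with $r>1$, under a lower bound on $r$ depending on $n$. Sobajima \cite{So} developed a weighted energy method which works also in exterior domains. It concerns $H^1$-solutions and puts a weight on $\nabla u_0$. Wakasugi \cite{Wa} gave an elementary energy proof for $H^1$-solutions when $p>1+\frac2n$ and the weight is sufficiently strong. For data in Sobolev spaces of negative order, see \cite{CR,DA}. None of these results contains the theorem of \cite{IIW}, and we know of no proof of it other than the original one.

\subsection{Main results}
As in \cite{IIW}, let $p>1$, let $p_0\in[0,p]$ be an integer, and let $\N\in C^{p_0}(\R)$ satisfy
\begin{equation}\label{nonlin}
\N^{(l)}(0)=0,\qquad
|\N^{(l)}(u)-\N^{(l)}(v)|\lesssim|u-v|(|u|+|v|)^{p-l-1}\qquad(0\le l\le p_0).
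\end{equation}
We write $\|f\|_{H^{s,\alpha}}=\|\jb{x}^\alpha\jb{\nabla}^sf\|_{L^2}$. A function $u\in C([0,T);H^{s,0}\cap H^{0,\alpha})$ is a mild solution of \eqref{nldw} if
\begin{equation}\label{mild}
u(t)=\varepsilon\partial_t\D(t)u_0+\varepsilon\D(t)(u_0+u_1)+\int_0^t\D(t-\tau)\N(u(\tau))\,d\tau\qquad(0\le t<T),
\end{equation}
where $\D(t)$ is the linear propagator defined in Section \ref{notation}. The integral is taken in $\mathcal S'$. We shall see that each term in \eqref{mild} is continuous with values in $L^2$, so this agrees with the definition in \cite{IIW}.

\begin{theorem}[Local well-posedness for large data]\label{lwp}
Let $n\ge1$, $s\ge0$, $[s]\le p_0$, $r\in[1,2]$ and $\alpha>n(\frac1r-\frac12)$. If $2s<n$, assume also that
\begin{equation}\label{upper}
p\le1+\frac{\min\{n,2\}}{n-2s}.
\end{equation}
Let $u_0\in H^{s,0}\cap H^{0,\alpha}$ and $u_1\in H^{s-1,0}\cap H^{0,\alpha}$. Then, for every $\varepsilon>0$, the problem \eqref{nldw} has a unique maximal mild solution
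$u\in C([0,T(\varepsilon));H^{s,0}\cap H^{0,\alpha})$, where $T(\varepsilon)\in(0,\infty]$. If $T(\varepsilon)<\infty$, then
$\limsup_{t\to T(\varepsilon)}\|u(t)\|_{H^{s,0}\cap H^{0,\alpha}}=\infty$.
\end{theorem}

The main theorem is the following.

\begin{theorem}[Global well-posedness for small data]\label{gwp}
Under the hypotheses of Theorem \ref{lwp}, suppose that
\[
p>1+\frac{2r}{n},\qquad\text{or that}\qquad p=1+\frac{2r}{n}\ \text{ and }\ r>1.
\]
Then there is $\varepsilon_0>0$, depending only on $n,p,r,s,\alpha$, the constants in \eqref{nonlin} and the norms of $u_0,u_1$, such that for $0<\varepsilon\le\varepsilon_0$ the problem \eqref{nldw} has a unique global mild solution $u\in C([0,\infty);H^{s,0}\cap H^{0,\alpha})$. With $\sigma=n(\frac1r-\frac12)$, it satisfies
\begin{equation}\label{decay}
\|u(t)\|_{L^2}\lesssim\varepsilon\jb{t}^{-\frac\sigma2},\qquad
\||\nabla|^su(t)\|_{L^2}\lesssim\varepsilon\jb{t}^{-\frac\sigma2-\frac s2},\qquad
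\||x|^\alpha u(t)\|_{L^2}\lesssim\varepsilon\jb{t}^{-\frac\sigma2+\frac\alpha2}.
\end{equation}
\end{theorem}

The same argument also gives \cite[Theorem 1.4]{IIW}.

\begin{theorem}[Lower bound of the lifespan]\label{life}
Under the hypotheses of Theorem \ref{lwp}, there is $c>0$ independent of $\varepsilon$ such that
\[
T(\varepsilon)\ge
\begin{cases}
c\,\varepsilon^{-1/\omega},\quad \omega=\frac1{p-1}-\frac n{2r},&\text{if }p<1+\frac{2r}n,\\[3pt]
\exp(c\,\varepsilon^{-(p-1)})-1&\text{if }r=1,\ p=1+\frac2n.
\end{cases}
\]
\end{theorem}

\begin{remark}
(i) Theorem \ref{gwp} contains \cite[Theorem 1.2]{IIW}. The condition $p\le\frac{2n}{r(n-2s)}$ imposed there is not needed. For $n=1$, the condition $s<1$ is dropped and $p\le\frac1{1-2s}$ is relaxed to \eqref{upper}. The range \eqref{upper} is the one used in \cite{IIOW} for unweighted data.

(ii) For $n=2$, Lemma A.2 of the arXiv version of \cite{IIW} relies on the embedding $L^1(\R^2)\subset H^{-1}(\R^2)$, which is false. Our choice of exponents avoids it unless $s<1$ and $p=1+\frac1{1-s}$. Section \ref{endpoint} and Lemma \ref{wave} serve only to cover this endpoint.

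(iii) Theorem \ref{lwp} is a by-product. It needs no lower bound on $p>1$, but its blow-up criterion has $\limsup$ where \cite[Theorem 1.1]{IIW} states $\liminf$. Neither criterion is used for Theorems \ref{gwp} and \ref{life}. We do not revisit the results of \cite{IIW} on asymptotic profiles and finite time blow-up.
\end{remark}

From \cite{HKN,IIW} we keep the general plan: a contraction argument which places $\N(u)$ in a weighted $L^q$ space and uses the gain of one derivative in $\D(t)$. In \cite{IIW} the Duhamel term is estimated in three norms, each in four cases according to $p$ and $r$, and once more for $n=1$. Fractional weights are handled there by a singular integral formula for fractional derivatives. Instead, we rescale $u(t)$ to the length $\sqrt{1+t}$ and measure it in one fixed norm. All the decay rates then follow from a single statement about changing the scale (Lemma \ref{scale}). The nonlinear estimate contains no time variable, and the exponent $1+\frac{2r}n$ enters only through $\int_0^T(1+t)^{-n(p-1)/(2r)}dt$. The critical case needs no estimate of its own, because the condition on $\alpha$ is open in $r$.

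The individual tools are classical. Parabolic rescaling in weighted spaces was used by Bricmont, Kupiainen and Lin \cite{BKL} and, for damped waves, by Gallay and Raugel \cite{GR}. Similar time-dependent weights occur in \cite{So,Wa}. We bound the symbol of $\D(t)$ by the energy method in Fourier space \cite{UKS}, pass to fractional weights by Stein's interpolation argument \cite{St}, estimate $\N(u)$ as in Moser \cite{Mo}, and contract in a weaker norm as in Kato \cite{Ka}. Lemma \ref{wave} is an elementary estimate of Strichartz type, proved by the usual $TT^*$ argument (cf.\ \cite{GV}). No result of \cite{IIW} is used.

Theorems \ref{lwp} and \ref{gwp} are proved in Section 2, and Theorem \ref{life} in Section 3. The Appendix contains two short lemmas.

\subsection{Notations}\label{notation}
We write $\jb{x}=(1+|x|^2)^{1/2}$, $H^s=H^{s,0}$ and $m(\nabla)=\mathcal F^{-1}m(\xi)\mathcal F$, and $[s]$ is the integer part of $s$. Constants implicit in $\lesssim$ never depend on $t,\tau,T$ or $\varepsilon$. The propagator is $\D(t)=K(t,\nabla)$, where $K(t,\xi)$ is the smooth function determined by
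\begin{equation}\label{ode}
K''+K'+|\xi|^2K=0,\qquad K(0,\xi)=0,\quad K'(0,\xi)=1\qquad({}'=\partial_t).
\end{equation}
We put
\[
\sigma=n\Big(\frac1r-\frac12\Big),\qquad \kappa=\frac{n(p-1)}{2r},\qquad
\zeta=\zeta(\xi)=\frac{|\xi|^2}{\jb{\xi}^2},
\]
\[
\Lambda(T)=\int_0^T(1+t)^{-\kappa}\,dt,\qquad
\I\psi(t)=\int_0^t\D(t-\tau)\psi(\tau)\,d\tau.
\]
For $0\le\tau\le t$ we always abbreviate
\[
\lambda=\sqrt{1+t},\qquad\mu=\sqrt{1+\tau},\qquad\nu=\sqrt{1+t-\tau}.
\]

Let $a=\frac{2n}{n-2s}$ if $2s<n$, and $a=\max\{2,(n+2)(p-1)\}$ otherwise, so that $H^s\subset L^a$. Define
\[
d=\frac a{p-1},\qquad k=[s],\qquad \frac1q=\frac12+\frac1d,\qquad
\frac1b=\frac12-\frac{s-k}d,\qquad\frac1\rho=\frac1b+\frac1d.
\]
By \eqref{upper} we have $d\ge\max\{n,2\}$, and $d=2$ can occur only if $s<1$. We call $n=d=2$ the \emph{endpoint case}. For $0\le\theta\le1$, the Sobolev embedding and its dual give
\begin{equation}\label{sob}
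H^\theta\subset L^{\gamma'},\qquad L^\gamma\subset H^{-\theta}\qquad
\Big(\frac1\gamma=\frac12+\frac\theta d,\quad\frac1{\gamma'}=\frac12-\frac\theta d\Big),
\end{equation}
except for $\theta=1$ in the endpoint case.

The spaces $E_s$ for the solution and $F_s$ for the source have the norms
\[
\|f\|_{E_s}=\|f\|_{H^s}+\|\jb{x}^\alpha f\|_{L^2},\qquad
\|f\|_{F_s}=\|f\|_{W^{k,\rho}}+\|\jb{x}^\alpha f\|_{L^q}.
\]
The rescaling $S_tf(x)=\lambda^{n/r}f(\lambda x)$ preserves the $L^r$-norm, and
\begin{equation}\label{norm}
\|S_tf\|_{E_s}=\lambda^\sigma\big(\|\jb{\lambda\nabla}^sf\|_{L^2}+\|\jb{x/\lambda}^\alpha f\|_{L^2}\big).
\end{equation}
For $T\in(0,\infty]$ we set
\[
\|u\|_{X_s(T)}=\sup_{0\le t<T}\|S_tu(t)\|_{E_s},\qquad
\|\psi\|_{Y_s(T)}=\sup_{0\le t<T}(1+t)^\kappa\|S_t\psi(t)\|_{F_s}.
\]
The subscript $0$ means that $s$ is replaced by $0$ while $d$ and $q$ are kept. Then $k=0$ and $\rho=q$, so only the weighted terms matter in $E_0$ and $F_0$. Finally, $X_s(T)$ and $Y_s(T)$ consist of the functions of finite norm in $C([0,T);E_0)$ and $C([0,T);F_0)$, respectively.

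\section{Local and global existence of solutions}
\subsection{Preliminary estimates}
We obtain all the bounds on the symbol from its differential equation.

\begin{lemma}\label{symbol}
For every multi-index $\beta$ and all $t\ge0$, $\xi\in\R^n$,
\[
\jb{\lambda\xi}\,|\partial_\xi^\beta K(t,\xi)|+|\partial_\xi^\beta K'(t,\xi)|\lesssim\lambda^{|\beta|}e^{-t\zeta/4}.
\]
\end{lemma}
\begin{proof}
Put $K_\beta=\partial_\xi^\beta K$ and $A=\sqrt t+t\sqrt\zeta$. Since $A\le\lambda(1+\sqrt{t\zeta})$ and $\jb{\lambda\xi}=\jb{\xi}\sqrt{1+t\zeta}$, it suffices to show
\begin{equation}\label{ind}
\jb{\xi}|K_\beta|+|K_\beta'|\lesssim A^{|\beta|}e^{-t\zeta/3}.
\end{equation}
Let $Q=(K')^2+\jb{\xi}^2K^2$ and $\mathcal E=(K')^2+KK'+(\frac12+|\xi|^2)K^2$. Then $\frac16Q\le\mathcal E\le\frac32Q$, $\mathcal E(0)=1$, and by \eqref{ode}
\[
\mathcal E'=-(K')^2-|\xi|^2K^2\le-\zeta Q\le-\tfrac23\zeta\mathcal E.
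\]
This proves \eqref{ind} for $\beta=0$. For $\beta\ne0$, differentiating \eqref{ode} and applying Duhamel's formula gives
\[
K_\beta(t)=-\int_0^tK(t-\tau)\sum_{j=1}^n\big(2\beta_j\xi_jK_{\beta-e_j}+\beta_j(\beta_j-1)K_{\beta-2e_j}\big)(\tau)\,d\tau,
\]
and the same formula for $K_\beta'$ with $K'(t-\tau)$ in place of $K(t-\tau)$. As $A$ increases with $t$, induction on $|\beta|$ yields
\[
\jb{\xi}|K_\beta|+|K_\beta'|\lesssim t\big(\sqrt\zeta\,A^{|\beta|-1}+A^{|\beta|-2}\big)e^{-t\zeta/3}\le2A^{|\beta|}e^{-t\zeta/3},
\]
where the term $A^{|\beta|-2}$ is absent if $|\beta|=1$.
\end{proof}

The next lemma is the only source of time decay.

\begin{lemma}\label{scale}
Let $0\le\tau\le t$, and let $m$ satisfy $|\partial^\beta m(\xi)|\le C_\beta\lambda^{|\beta|}e^{-(t-\tau)\zeta/4}$ for all $\beta$. Then
\[
\|S_tm(\nabla)g\|_{E_s}\lesssim\|S_\tau g\|_{E_s},
\]
with a constant depending on $m$ only through the $C_\beta$.
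\end{lemma}
\begin{proof}
Note that $S_tm(\nabla)=m(\nabla/\lambda)S_t$. Hence, if a smooth symbol $m_1$ satisfies $|\partial^\beta m_1|\lesssim B\lambda^{|\beta|}$ for all $\beta$, then Plancherel's theorem, Lemma \ref{weight} with $\gamma=2$, and \eqref{norm} give
\begin{equation}\label{crude}
\|S_tm_1(\nabla)g\|_{E_s}\lesssim B\|S_tg\|_{E_s}\le B(\lambda/\mu)^{\sigma+s}\|S_\tau g\|_{E_s}.
\end{equation}
This settles the case $\lambda\le2\mu$.

Let $\lambda>2\mu$, so that $t-\tau=\lambda^2-\mu^2\ge\frac34\lambda^2$. Take $\chi\in C_0^\infty$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. On the support of $1-\chi$ we have $\zeta\ge\frac12$. So \eqref{crude} applies to $(1-\chi)m$ with $B=e^{-\lambda^2/16}$, and $B\lambda^{\sigma+s}\lesssim1$.

On the support of $\chi$ we have $\zeta\ge|\xi|^2/5$, so every derivative of $\xi\mapsto(\chi m)(\xi/\lambda)$ is $O(e^{-|\xi|^2/30})$. Thus $S_t(\chi m)(\nabla)g=\phi*S_tg$, where $\phi$ stays in a bounded subset of $\mathcal S$. By Young's inequality and $|x|^\alpha\lesssim|x-y|^\alpha+|y|^\alpha$,
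\[
\|\phi*S_tg\|_{E_s}\lesssim\|S_tg\|_{L^r}+\||x|^\alpha S_tg\|_{L^2}
=\|S_\tau g\|_{L^r}+(\mu/\lambda)^{\alpha-\sigma}\||x|^\alpha S_\tau g\|_{L^2}.
\]
Since $\alpha>\sigma$, H\"older's inequality gives $H^{0,\alpha}\subset L^r$, and the right-hand side is $\lesssim\|S_\tau g\|_{E_s}$.
\end{proof}

\begin{lemma}\label{linear}
Let $\jb{\nabla}^{-1}f\in E_s$ and $g\in E_s$. Then, for $0\le\tau\le t$,
\begin{equation}\label{lin}
\|S_t\D(t-\tau)f\|_{E_s}\lesssim\frac\lambda\nu\,\|\jb{\nabla}^{-1}S_\tau f\|_{E_s},\qquad
\|S_t\partial_t\D(t)g\|_{E_s}\lesssim\|g\|_{E_s}.
\end{equation}
Moreover, $\D(t)f$ and $\partial_t\D(t)g$ belong to $C([0,\infty);E_s)$.
\end{lemma}
\begin{proof}
We have $|\partial^\beta\jb{\mu\xi}|\lesssim\lambda^{|\beta|}\jb{\mu\xi}$ and $\jb{\mu\xi}\le\jb{\lambda\xi}\le\frac\lambda\nu\jb{\nu\xi}$. By Lemma \ref{symbol} at time $t-\tau$, the symbol $m=\frac\nu\lambda\jb{\mu\xi}K(t-\tau,\xi)$ therefore satisfies the hypothesis of Lemma \ref{scale}. Applying that lemma to $\jb{\mu\nabla}^{-1}f$ gives the first estimate, because $S_\tau\jb{\mu\nabla}^{-1}=\jb{\nabla}^{-1}S_\tau$. For the second, take $m=K'(t,\xi)$ and $\tau=0$. Continuity holds for $f,g\in\mathcal S$ by Lemma \ref{symbol} and dominated convergence, and in general by \eqref{lin} and the density of $\mathcal S$ in $E_s$.
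\end{proof}

To use \eqref{lin}, we apply Lemma \ref{weight} to the symbol $\jb{\xi}^{-1}$, whose derivatives are all $O(\jb{\xi}^{-1})$. This gives
\begin{equation}\label{bessel}
\|\jb{\nabla}^{-1}f\|_{E_s}\lesssim\|f\|_{H^{s-1}}+\|\jb{x}^\alpha f\|_{L^\gamma}
\qquad\text{if }\gamma\in[1,2]\text{ and }L^\gamma\subset H^{-1}.
\end{equation}

\subsection{Proof of Theorems \ref{lwp} and \ref{gwp}}
The following two lemmas estimate the Duhamel operator and the nonlinearity.

\begin{lemma}\label{duhamel}
Let $\Lambda(T)<\infty$ and $\psi\in Y_s(T)$. Then $\I\psi\in C([0,T);E_s)$ and
\[
\|\I\psi\|_{X_s(T)}\lesssim\Lambda(T)\|\psi\|_{Y_s(T)}.
\]
The same holds with the subscript $0$ in place of $s$.
\end{lemma}
\begin{proof}
The endpoint case is treated in Section \ref{endpoint}. In all other cases, \eqref{sob} with $\theta=1-s+k$ and $\theta=1$ gives $W^{k,\rho}\subset H^{s-1}$ and $L^q\subset H^{-1}$. So by \eqref{bessel},
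\begin{equation}\label{FE}
\|\jb{\nabla}^{-1}f\|_{E_s}\lesssim\|f\|_{F_s}.
\end{equation}
Together with \eqref{lin}, this yields
\[
\|S_t\D(t-\tau)\psi(\tau)\|_{E_s}\lesssim\frac\lambda\nu(1+\tau)^{-\kappa}\|\psi\|_{Y_s(T)}.
\]
As functions of $\tau$, $\lambda/\nu$ increases and $(1+\tau)^{-\kappa}$ decreases. The mean of their product is thus at most the product of their means (Chebyshev's integral inequality):
\begin{equation}\label{cheb}
\int_0^t\frac\lambda\nu(1+\tau)^{-\kappa}\,d\tau\le\frac{\Lambda(t)}t\int_0^t\frac\lambda\nu\,d\tau=\frac{2\lambda}{\lambda+1}\Lambda(t)\le2\Lambda(t).
\end{equation}
The map $\tau\mapsto\D(t-\tau)\psi(\tau)$ is continuous in $\mathcal S'$ and bounded in the separable Hilbert space $E_s$. Hence it is weakly continuous and Bochner integrable, and the estimate follows from \eqref{cheb}. Continuity in $t$ follows from Lemma \ref{linear} and dominated convergence. We used nothing about $d$ except \eqref{sob}, so the proof also applies with the subscript $0$.
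\end{proof}

\begin{lemma}\label{nl}
If $u,v\in X_s(T)$ are real-valued, then $\N(u)\in Y_s(T)$ and
\begin{align*}
\|\N(u)\|_{Y_s(T)}&\lesssim\|u\|_{X_s(T)}^p,\\
\|\N(u)-\N(v)\|_{Y_0(T)}&\lesssim\big(\|u\|_{X_s(T)}+\|v\|_{X_s(T)}\big)^{p-1}\|u-v\|_{X_0(T)}.
\end{align*}
\end{lemma}
\begin{proof}
The function $\N_t(z)=\lambda^{np/r}\N(\lambda^{-n/r}z)$ satisfies \eqref{nonlin} with the same constants as $\N$, and $(1+t)^\kappa S_t\N(f)=\N_t(S_tf)$. It therefore suffices to prove, for real $f,g\in E_s$,
\begin{align}
\|\N(f)-\N(g)\|_{F_0}&\lesssim(\|f\|_{H^s}+\|g\|_{H^s})^{p-1}\|f-g\|_{E_0},\label{n1}\\
\|\N(f)\|_{W^{k,\rho}}&\lesssim\|f\|_{H^s}^p.\label{n2}
\end{align}
Note that \eqref{n1} also gives $\N(u)\in C([0,T);F_0)$.

We have $\||f|^{p-1}\|_{L^d}=\|f\|_{L^a}^{p-1}\lesssim\|f\|_{H^s}^{p-1}$, and $H^s\subset W^{k,b}$ by \eqref{sob} with $\theta=s-k$. H\"older's inequality now gives \eqref{n1} and $\|\N(f)\|_{L^\rho}\lesssim\|f\|_{L^a}^{p-1}\|f\|_{L^b}$, which proves \eqref{n2} for $k=0$.

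Let $1\le j\le k$ and $f\in C_0^\infty$. By the chain rule and \eqref{nonlin}, $|\nabla^j\N(f)|$ is bounded by a constant times a finite sum of products
\[
|f|^{p-l}\,|\nabla^{i_1}f|\cdots|\nabla^{i_l}f|,\qquad i_1,\dots,i_l\ge1,\quad i_1+\dots+i_l=j,
\]
in which $l\le k\le p$. The Gagliardo--Nirenberg inequality \cite{Ni} states that, for $1\le i\le j$,
\[
\|\nabla^if\|_{L^{b_i}}\lesssim\|f\|_{L^a}^{1-i/j}\|\nabla^jf\|_{L^b}^{i/j},\qquad
\frac1{b_i}=\frac{1-i/j}a+\frac{i/j}b.
\]
Since $\frac{p-l}a+\frac1{b_{i_1}}+\dots+\frac1{b_{i_l}}=\frac{p-1}a+\frac1b=\frac1\rho$, H\"older's inequality yields
\[
\|\nabla^j\N(f)\|_{L^\rho}\lesssim\|f\|_{L^a}^{p-1}\|\nabla^jf\|_{L^b}\lesssim\|f\|_{H^s}^p.
\]
For $k\ge1$ we have $d>2$ and hence $\rho>1$. So \eqref{n2} extends to $f\in E_s$ by density, \eqref{n1} and weak compactness in $W^{k,\rho}$.
\end{proof}

\begin{proposition}\label{fixed}
Let $T\in(0,\infty]$ and let $w\in C([0,T);E_s)$ be real-valued. The equation
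\begin{equation}\label{volterra}
u=w+\I\N(u)
\end{equation}
has at most one solution in $C([0,T);E_s)$. There is $c_0>0$, independent of $w$ and $T$, such that if $M>0$,
\[
\|w\|_{X_s(T)}\le M\qquad\text{and}\qquad\Lambda(T)M^{p-1}\le c_0,
\]
then a solution exists in this class and satisfies $\|u\|_{X_s(T)}\le2M$.
\end{proposition}
\begin{proof}
Consider the set of real-valued $u\in X_s(T)$ with $\|u\|_{X_s(T)}\le2M$, with the distance $\|u-v\|_{X_0(T)}$. It is complete, since the $H^s$-norm is lower semicontinuous under $L^2$-convergence. For small $c_0$, Lemmas \ref{duhamel} and \ref{nl} show that $u\mapsto w+\I\N(u)$ is a contraction of this set into itself. The fixed point lies in $C([0,T);E_s)$ by Lemma \ref{duhamel}.

Two solutions $u,v\in C([0,T);E_s)$ agree at $t=0$. If they agree on $[0,t_0]$, then $\tilde u=u(t_0+\cdot)$ and $\tilde v=v(t_0+\cdot)$ satisfy $\tilde u-\tilde v=\I(\N(\tilde u)-\N(\tilde v))$. The same lemmas give $\|\tilde u-\tilde v\|_{X_0(\delta)}\le C\delta\|\tilde u-\tilde v\|_{X_0(\delta)}$ for small $\delta$, with $C$ independent of $\delta$. So $u$ and $v$ agree slightly beyond $t_0$, and hence on $[0,T)$ by continuity.
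\end{proof}

Equation \eqref{mild} is \eqref{volterra} with $w(t)=\varepsilon\partial_t\D(t)u_0+\varepsilon\D(t)(u_0+u_1)$. By Lemma \ref{linear} with $\tau=0$ and \eqref{bessel} with $\gamma=2$, we have $w\in C([0,\infty);E_s)$ and
\[
\|w\|_{X_s(\infty)}\lesssim\varepsilon\big(\|u_0\|_{H^{s,0}\cap H^{0,\alpha}}+\|u_1\|_{H^{s-1,0}\cap H^{0,\alpha}}\big).
\]
Thus Proposition \ref{fixed} gives $c_1>0$, depending on the data only through these norms, such that
\begin{equation}\label{key}
\varepsilon^{p-1}\Lambda(T)\le c_1\quad\Longrightarrow\quad
\text{a mild solution exists on $[0,T)$ and }\|u\|_{X_s(T)}\lesssim\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lwp}]
Since $\Lambda(T)\le T$, existence follows from \eqref{key}, and uniqueness from Proposition \ref{fixed}. Suppose that $T(\varepsilon)<\infty$ and that $u$ is bounded in $E_s$. For $t_0<T(\varepsilon)$ put $\psi(t)=\N(u(\min\{t,t_0\}))$ and
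\[
w_1(t)=w(t_0+t)+\I\psi(t_0+t)-\I[\psi(t_0+\cdot)](t).
\]
The last two terms add up to $\int_0^{t_0}\D(t_0+t-\tau)\N(u(\tau))\,d\tau$, so a solution of $v=w_1+\I\N(v)$ continues $u$ from the time $t_0$. By Lemmas \ref{duhamel} and \ref{nl}, $w_1$ is continuous in $E_s$ and bounded in $X_s(1)$ uniformly in $t_0$. Hence $v$ exists for a time independent of $t_0$, which contradicts the maximality of $T(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gwp}]
If $p>1+\frac{2r}n$, then $\kappa>1$ and $\Lambda(\infty)=\frac1{\kappa-1}$. So \eqref{key} applies with $T=\infty$ for small $\varepsilon$. By \eqref{norm}, the bound $\|u\|_{X_s(\infty)}\lesssim\varepsilon$ gives \eqref{decay}. Uniqueness is part of Proposition \ref{fixed}.

If $p=1+\frac{2r}n$ and $r>1$, choose $\tilde r\in[1,r)$ so close to $r$ that $\alpha>n(\frac1{\tilde r}-\frac12)$. Then $p>1+\frac{2\tilde r}n$, and the first case applies with $\tilde r$. The estimates \eqref{decay} for $\tilde r$ imply those for $r$.
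\end{proof}

\subsection{Proof of Lemma \ref{duhamel} in the two-dimensional endpoint case}\label{endpoint}
Now $n=d=2$, $q=1$, $s<1$ and $\sigma=\frac2r-1\le1$. Estimate \eqref{FE} is no longer available, and we make up for it by using the integration in time.

\medskip
\noindent\textbf{Step 1:} The weighted norm.
Let $W(t,x)=\frac1{2\pi}(t^2-|x|^2)^{-1/2}\mathbf 1_{|x|<t}$ be the kernel of $|\nabla|^{-1}\sin(t|\nabla|)$. The function $e^{(t+x_3)/2}\D(t)f$ solves the free wave equation in $\R^3$, so Kirchhoff's formula gives the classical expression
\[
D(t,x)=e^{-t/2}\cosh\big(\tfrac12\sqrt{t^2-|x|^2}\big)\,W(t,x)
\]
for the kernel of $\D(t)$ (see \cite[Chapter VI]{CH}). From $\sqrt{t^2-|x|^2}\le t-\frac{|x|^2}{2t}$ we get $0\le D\le e^{-|x|^2/(4t)}W$. Hence, for $0<t_1\le t$,
\begin{equation}\label{kernel}
\jb{x/\lambda}^\alpha D(t_1,x)\lesssim e^{-\frac{|x|^2}{8t_1}}W(t_1,x)
\lesssim\frac1{1+t_1}e^{-\frac{|x|^2}{8t_1}}+e^{-t_1/32}W(t_1,x).
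\end{equation}
The first term on the right covers the region $t_1\ge1$, $|x|\le t_1/2$, and the second covers the rest.

Assume $\|\psi\|_{Y_0(T)}\le1$, fix $t<T$, and put $f(\tau)=\lambda^\sigma\jb{x/\mu}^\alpha|\psi(\tau)|$. Then
\[
\|f(\tau)\|_{L^1}=\lambda^\sigma\mu^{1-\sigma}\|\jb{x}^\alpha S_\tau\psi(\tau)\|_{L^1}\le\lambda(1+\tau)^{-\kappa}.
\]
By \eqref{kernel}, Young's inequality and $\jb{x/\lambda}\lesssim\jb{(x-y)/\lambda}\jb{y/\mu}$,
\[
\|S_t\I\psi(t)\|_{E_0}\lesssim\int_0^t\frac1\nu\|f(\tau)\|_{L^1}\,d\tau
+\Big\|\int_0^te^{-t_1/32}\,W(t_1)*f(t-t_1)\,dt_1\Big\|_{L^2}.
\]
The first term is at most $2\Lambda(t)$ by \eqref{cheb}. For the second, $1+t\le(1+t_1)(1+t-t_1)$ implies
\[
e^{-t_1/32}\|f(t-t_1)\|_{L^1}\lesssim\lambda(1+t)^{-\kappa}e^{-t_1/64}.
\]
So by Lemma \ref{wave} this term is $\lesssim\lambda(1+t)^{-\kappa}\min\{t,1\}\lesssim t(1+t)^{-\kappa}\le\Lambda(t)$.

This proves the estimate with the subscript $0$. On a compact time interval, $\psi$ is a uniform limit in $F_0$ of finite sums $\sum c_j(t)\phi_j(x)$ with $c_j$ continuous and $\phi_j\in C_0^\infty$. Their images under $\I$ are continuous in $E_0$ by Lemma \ref{linear}, and by the estimate so is $\I\psi$.

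\medskip
\noindent\textbf{Step 2:} The $H^s$-norm for $0<s<1$.
Here $\rho=\frac2{2-s}>1$, and $L^\rho\subset H^{s-1}$ by \eqref{sob}. Fix $\tilde\alpha\in(\sigma,\alpha)$ and put $\theta=\tilde\alpha/\alpha$. By H\"older's inequality,
\[
\|\jb{x}^{\tilde\alpha}g\|_{L^\gamma}\le\|\jb{x}^\alpha g\|_{L^1}^\theta\|g\|_{L^\rho}^{1-\theta}\le\|g\|_{F_s},\qquad
\frac1\gamma=\theta+\frac{1-\theta}\rho.
\]
Since $1<\gamma<2$, we have $L^\gamma(\R^2)\subset H^{-1}(\R^2)$. So \eqref{bessel} shows that \eqref{FE} holds with $H^s\cap H^{0,\tilde\alpha}$ in place of $E_s$. Lemma \ref{linear} is valid for this space because $\tilde\alpha>\sigma$. The argument following \eqref{FE} therefore gives $\I\psi\in C([0,T);H^s)$ and $\|S_t\I\psi(t)\|_{H^s}\lesssim\Lambda(T)\|\psi\|_{Y_s(T)}$. Together with Step 1, this proves the lemma.\qed

\section{Estimates of the lifespan from below}
\begin{proof}[Proof of Theorem \ref{life}]
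By \eqref{key}, $T(\varepsilon)\ge T$ whenever $\Lambda(T)\le c_1\varepsilon^{-(p-1)}$. In the first case $\kappa<1$, $\Lambda(T)\le T^{1-\kappa}/(1-\kappa)$ and $\frac{1-\kappa}{p-1}=\omega$. In the second case $\kappa=1$ and $\Lambda(T)=\log(1+T)$. Solving for $T$ gives both bounds.
\end{proof}

\appendix
\section{Some auxiliary estimates}

\begin{lemma}\label{weight}
Let $\gamma\in[1,2]$, $\alpha\ge0$ and $\ell=[\alpha]+1$. Let $m$ be smooth and bounded together with all its derivatives, and suppose that $\|(\partial^\beta m)(\nabla)f\|_{L^2}\le B\|f\|_{L^\gamma}$ for $|\beta|\le\ell$. Then
\[
\|\jb{x}^\alpha m(\nabla)f\|_{L^2}\le C(n,\alpha)B\,\|\jb{x}^\alpha f\|_{L^\gamma}.
\]
\end{lemma}
\begin{proof}
By the Leibniz rule on the Fourier side, $x^\beta m(\nabla)f$ is a linear combination of the functions $(\partial^{\beta'}m)(\nabla)(x^{\beta-\beta'}f)$, $\beta'\le\beta$. So the inequality holds with $0$ and with $\ell$ in place of $\alpha$. For $f,g\in C_0^\infty$, the entire function
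\[
\Phi(z)=\int_{\R^n}g\,\jb{x}^z\,m(\nabla)\big(\jb{x}^{-z}f\big)\,dx
\]
is bounded in the strip $0\le\operatorname{Re}z\le\ell$, and $|\Phi|\le CB\|f\|_{L^\gamma}\|g\|_{L^2}$ on its two edges. By the three lines theorem the same bound holds at $z=\alpha$. Duality and density finish the proof.
\end{proof}

\begin{lemma}\label{wave}
Let $c>0$, and let $g\ge0$ be measurable on $(0,t)\times\R^2$ with $\|g(t_1)\|_{L^1}\le e^{-ct_1}$. Then
\[
\Big\|\int_0^tW(t_1)*g(t_1)\,dt_1\Big\|_{L^2}\le C(c)\min\{t,1\}.
\]
\end{lemma}
\begin{proof}
For $t_1\ne t_2$ put $t_\pm=|t_1\pm t_2|$. The identity
\[
\frac{\sin(t_1|\xi|)}{|\xi|}\,\frac{\sin(t_2|\xi|)}{|\xi|}=\frac12\int_{t_-}^{t_+}\frac{\sin(\tau|\xi|)}{|\xi|}\,d\tau
\]
shows that $W(t_1)*W(t_2)=\frac12\int_{t_-}^{t_+}W(\tau)\,d\tau$. This function vanishes for $|x|\ge t_+$. For $|x|<t_+$, with $y=\max\{t_-,|x|\}$, it is at most
\[
\frac1{4\pi}\int_y^{t_+}\frac{d\tau}{\sqrt{\tau^2-y^2}}\le\frac1{4\pi}\log\frac{2t_+}{t_-}.
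\]
Expanding the square and using Tonelli's theorem, we obtain
\[
\Big\|\int_0^tW(t_1)*g(t_1)\,dt_1\Big\|_{L^2}^2
\le\frac1{4\pi}\int_0^t\!\!\int_0^te^{-c(t_1+t_2)}\log\frac{2(t_1+t_2)}{|t_1-t_2|}\,dt_1dt_2.
\]
The logarithm is homogeneous of degree $0$ and integrable on the quarter circle. Polar coordinates thus bound the right-hand side by $C\int_0^{2t}e^{-cz}z\,dz\lesssim\min\{t^2,1\}$.
\end{proof}

\end{document}
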